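# Entire solutions of P(f)=Q(g) for arbitrary rational functions P and Q

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pakovich described the solutions of $P\circ f=Q\circ g$, with $P,Q$ rational and $f,g$ entire, under the hypothesis that $P\circ f$ is entire. We remove this hypothesis. The additional solutions come from five explicit families and finitely many sporadic pairs, together with one explicit substitution.

## 1. Introduction

### Known results

Ritt [R] solved
$$P\circ f=Q\circ g \tag{1.1}$$
in polynomials. Pakovich [P1, Theorems A and B], building on [BT, P2, Z1], solved it for rational $P,Q$ and entire $f,g$ such that $P\circ f$ is entire.

For polynomial $P,Q$, Zieve and collaborators announced a classification of the meromorphic solutions [Z2], and Behajaina, König and Neftin determined when $P(x)-Q(y)$ is reducible [BKN]. For rational $P,Q$ there are results for special classes of functions, or assuming that the curve $P(x)=Q(y)$ is irreducible [KLW, L, P3].

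Equation (1.1) leads to the question of when $\mathbb C(U)\cap\mathbb C(V)\ne\mathbb C$ for rational $U,V$. Pakovich [P4] notes that essentially the only broad case with a complete answer is that of two polynomials. He settles the case where one map is Galois and the intersection has the least possible index.

### New results

Put $\tau=1+1/z$, $S_n(z)=1+z+\dots+z^n$, and
$$\mathcal S=\{S_n(z),\ S_n(-z): n\ge2\}\cup\{(z+\cos\pi\theta)^2:\theta\in\mathbb Q\setminus\mathbb Z\}.$$
We call the following pairs of Laurent polynomials *standard*:

1. $(S(z),\ z+1/z)$, with $S\in\mathcal S$;
2. $(z(z+1),\ S(\tau))$, with $S\in\mathcal S$ or $S(z)=z$;
3. $(S_n(z),\ S_n(1/z))$, with $n\ge2$;
4. $(z(z+1),\ (\tau^{m+1}+1)/(\tau^2-1))$, with $m\ge2$ even;
5. $(z(z+1),\ (\tau^m+1)/(\tau-1))$, with $m\ge2$.

An *inflation* is a substitution of one of the forms
$$(S(z),z^j+z^{-j})\mapsto(S(z^k),z^j+z^{-j}),\qquad (z(z+1),S(\tau))\mapsto(z(z+1),S(\tau^k)),$$
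where $S$ is a polynomial and $k\ge1$.

**Theorem 1.** *There is a finite set $\mathcal F$ of pairs of Laurent polynomials with the following property. Let nonconstant rational $P,Q$ and nonconstant entire $f,g$ satisfy (1.1). Then there are rational functions $E,A,B$ with*
$$P=E\circ A,\qquad Q=E\circ B,\qquad A\circ f=B\circ g,$$
*such that one of the following holds.*

*(I) The function $A\circ f$ is entire, so $A,B,f,g$ are described by [P1].*

*(II) Up to interchanging the two sides and affine changes of $f$ and $g$, we have $f=U(e^h)$, $g=V(e^h)$ and $A\circ U=B\circ V$. Here $h$ is entire, and $(U,V)$ is a standard pair, a member of $\mathcal F$, or an inflation of one of these.*

*Conversely, every pair in (II) yields solutions of (1.1).*

For example, $f=S_n(e^z)$ and $g=S_n(e^{-z})$ satisfy $(f-1)^n/f^{n+1}=(g-1)^n/g^{n+1}$.

Call $(U,V)$ *admissible* if $U\in\mathbb C[z]$, $V\in\mathbb C[z,z^{-1}]$ has a pole at $0$, and
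$$\mathbb C(U,V)=\mathbb C(z),\qquad \mathbb C(U)\cap\mathbb C(V)\neq\mathbb C.$$
An admissible pair is *exotic* if neither function is a *monomial*, by which we mean a function $\alpha z^j+\beta$. It is *one-sided* if $V\in\mathbb C[z^{-1}]$, and *two-sided* otherwise. *Equivalence* is generated by affine changes of $U$ and $V$, by $z\mapsto cz$, and, for one-sided pairs, by the swap $(U,V)\mapsto(V(1/z),U(1/z))$.

**Theorem 2.** *There is a finite set $\mathcal F$ of exotic pairs such that every exotic pair is equivalent to a standard pair, a member of $\mathcal F$, or an inflation of one of these.*

**Corollary 3.** *For an exotic pair, a generator of $\mathbb C(U)\cap\mathbb C(V)$ has at most three critical values.*

The identities behind the standard pairs come from dihedral groups and from the known parametrizations of $x^r(1-x)^s=cy^r(1-y)^s$ [AZ]; see also the examples in [P4]. What is new is the completeness of the list, with no hypothesis on poles, degrees, indecomposability or irreducibility.

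We prove that $\mathcal F$ is finite, but we do not enumerate it. Sporadic pairs do exist: the Platonic groups give $\big((z+\frac1{2\sin(\pi/n)})^n,\ z+1/z\big)$ for $n=3,4,5$.

## 2. Preliminaries

### The graph

Suppose $\mathbb C(U,V)=\mathbb C(z)$ and $\mathbb C(U)\cap\mathbb C(V)=\mathbb C(F)\ne\mathbb C$. Write
$$F=A\circ U=B\circ V,\qquad n=\deg U,\quad m=\deg V,\quad N=\deg F.$$
For generic $w$, let $\Gamma$ be the bipartite graph with *$U$-vertices* $A^{-1}(w)$, *$V$-vertices* $B^{-1}(w)$ and edges $F^{-1}(w)$, where $z$ joins $U(z)$ to $V(z)$. This is the generic graph of the correspondence, as in [K]. Its valencies are $n$ and $m$.

The monodromy group $G$ of $F$ acts faithfully and transitively on the edges. Let $H,G_1,G_2$ be the stabilizers of an edge and of its two ends. Galois theory gives $H=G_1\cap G_2$ and $G=\langle G_1,G_2\rangle$, so $\Gamma$ is simple and connected. By Lüroth's theorem, subgroups containing $H$ correspond to rational functions of $z$.

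Fix standard *generators* $\gamma$ of $G$, one for each critical value of $F$, with product $1$. The *index* of a permutation is its degree minus its number of cycles. On edges, the indices of the generators sum to $2N-2$.

Given $\gamma$, let $\lambda(x)$ be the length of the $\gamma$-cycle of a vertex or edge $x$. Points $z$ above the critical value correspond to cycles of edges $e=uv$, and
$$\lambda(e)=\operatorname{lcm}(\lambda(u),\lambda(v)),\quad \operatorname{mult}_zU=\frac{\lambda(e)}{\lambda(u)},\quad \operatorname{mult}_zV=\frac{\lambda(e)}{\lambda(v)}.$$
The element $\gamma^{\lambda(u)}$ acts on the edges at $u$ as the local monodromy of $U$. By *ramification* we mean a sum of terms $\operatorname{mult}-1$.

If $\gamma^j$ fixes $u$ and moves $e$, then $\lambda(e)\le 2j(\operatorname{mult}_zU-1)$. Riemann–Hurwitz therefore gives:

$(\ast)$ *Among the edges moved by $\gamma^j$, at most $4jn$ have a fixed $U$-end, and at most $4jm$ have a fixed $V$-end.*

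Two distinct vertices are *twins* if they have the same neighbours.

**Lemma 4.** *Let $(U,V)$ be admissible, with $n\ge2$.*

*(a) If no two $U$-vertices are twins, then $V$ is unramified at $\infty$.*

*(b) Suppose $V$ has a simple pole at $\infty$. Then its monodromy group is 2-transitive. A power $\delta$ of the generator at $F(\infty)$ fixes a $U$-vertex and permutes transitively the paths of length two starting there. Two $U$-vertices have at most $\operatorname{mult}_0U$ common neighbours.*

*Proof.* Let $e=uv$ lie in the cycle corresponding to $z=\infty$. Then $\delta=\gamma^{\lambda(u)}$ permutes the edges at $u$ cyclically.

(a) All neighbours of $u$ lie in the cycle of $v$, so $\gamma^{\lambda(v)}$ fixes them. It therefore fixes $u$, and $\lambda(e)=\lambda(v)$.

(b) The element $\delta^n=\gamma^{\lambda(v)}$ fixes $e$ and permutes the other $m-1$ edges at $v$ cyclically. This gives the first two claims. If $u,u'$ have $r$ common neighbours, the $r$ edges joining these to $u'$ all lie in the cycle corresponding to $z=0$. Hence $r\le\operatorname{mult}_0U$. ∎

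### The standard pairs

For $D\ge2$, consider the following functions $x_i(\tau)$ of degree $D$, with $D$ even when $i=2$:
$$x_1=\frac{\tau^{D+1}-1}{\tau-1},\qquad x_2=\frac{\tau^{D+1}+1}{\tau^2-1},\qquad x_3=\frac{\tau^D+1}{\tau-1}.$$
Put
$$C_1=\frac{(x-1)^D}{x^{D+1}},\qquad C_2=\frac{(x+1)^{D-1}}{x^{D+1}},\qquad C_3=\frac{(x+1)^{D-1}}{x^D}.$$
Substitution shows that $\tau\mapsto1/\tau$ fixes $C_1(x_1)$ and $C_2(x_2)$ and negates $C_3(x_3)$. Also $z(z+1)=1/(\tau+1/\tau-2)$.

The involutions $1/z$ and $-2c-z$ generate a finite group exactly when $c=\cos\pi\theta$ with $\theta\in\mathbb Q\setminus\mathbb Z$. It follows that every standard pair has a common composite $A\circ U=B\circ V$, and that every exotic pair with $n=m=2$ is equivalent to a standard pair. Inflation preserves the existence of a common composite, because $y^k+y^{-k}$ is a polynomial in $y+y^{-1}$.

The finite fibres of the $x_i$ are cut out by trinomials. Differentiating these shows:

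$(\ast\ast)$ *A finite fibre of $x_i$ has at most one multiple point, and that point is double.*

### Theorem 2 implies Theorem 1

The map $(f,g)$ lifts to the normalization of a component of the affine curve $P(x)=Q(y)$. By Picard's theorem this normalization is $\mathbb C$ or $\mathbb C^*$. Thus $f=U\circ\varphi$ and $g=V\circ\varphi$ with $\mathbb C(U,V)=\mathbb C(z)$, where either $U,V$ are polynomials and $\varphi$ is entire, or they are Laurent polynomials and $\varphi=e^h$. Since $P\circ U=Q\circ V$ lies in $\mathbb C(F)$, we obtain $E,A,B$.

As $\Gamma$ is connected, a set that is a union of fibres of both $U$ and $V$ is a union of fibres of $F$. If a nonempty set of punctures has this property, we may place the poles of $F$ in it, and (I) holds. This covers the case where $U$ and $V$ have the same poles.

Otherwise, after interchanging the sides and inverting $z$ if necessary, $(U,V)$ is admissible. If one function is a monomial, then one of $\{0\},\{\infty\},\{0,\infty\}$ has the above property. If neither is, Theorem 2 gives (II). ∎

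## 3. Rigidity

**Proposition 5.** *For given $N$, there are finitely many equivalence classes of exotic pairs in which $V$ has at most a simple pole at $\infty$.*

We use a special case of [OP, Theorem 1.4]. Suppose two Laurent polynomials in $X,Y$ have coefficients in the valuation ring of an algebraically closed nonarchimedean field. If their reductions have an isolated common zero in the torus, then they have a common zero with $|X|=|Y|=1$.

*Proof.* For generic $c$, comparing divisors gives
$$\prod_{A(x)=c}(U(z)-x)=\text{const}\cdot z^\nu\prod_{B(y)=c}(V(z)-y),\qquad \nu>0.$$
Hence, for $z,z'\in\mathbb C^*$,
$$U(z)=U(z'),\ V(z)=V(z')\ \Longrightarrow\ (z/z')^\nu=1. \tag{3.1}$$

Normalize $U$ and $V$ to have no constant term. Both have roots in $\mathbb C^*$. Take any such roots $\alpha$ of $U$ and $\beta$ of $V$. We claim that $\alpha/\beta$ is algebraic.

Otherwise there is a nonarchimedean absolute value on $\mathbb C$ with $|\beta|<r:=|\alpha|$. Write $\|\sum a_iz^i\|_s=\max|a_i|s^i$. We will choose $\sigma$ with $0<|\sigma|\le|\beta|$, and consider
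$$U(\alpha Y)-U(\sigma X),\qquad V(\sigma X)-V(\alpha Y),$$
each scaled so that its largest coefficient is a unit. The first reduces to a nonzero polynomial $p(Y)$ with $p(1)=0$.

- If $\|V\|_{|\beta|}>\|V\|_r$, take $\sigma=\beta$. The second expression reduces to a nonzero $q(X)$ with $q(1)=0$.
- Otherwise the term of degree $1$ strictly dominates in $V$ at radius $r$. Choose $\sigma$ with $\|V\|_{|\sigma|}=\|V\|_r$, which is possible because $V$ has a pole at $0$. The second expression reduces to $q(X)-\varepsilon Y$, where $\varepsilon\ne0$, and $q\neq0$ has no constant term.

In both cases the reductions have an isolated common zero in the torus. Lifting it contradicts (3.1), since $|\sigma|<|\alpha|$. This proves the claim.

After rescaling $z$, all roots of $U$ and $V$ are therefore algebraic, so there are countably many classes. The pairs in question form a constructible set. A constructible set over $\mathbb C$ that is a countable union of orbits of an algebraic group is a finite union of orbits. ∎

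## 4. Twin-free pairs of large degree

**Proposition 6.** *An exotic pair whose graph has no twins is equivalent to a standard pair if $D=\max(n,m)$ is large enough.*

We argue along a sequence with $D\to\infty$, and pass to subsequences freely. In particular, $d=\min(n,m)$ is constant or tends to infinity.

Write $\{U,V\}=\{R,R'\}$ with $\deg R=D$, and $F=C\circ R$. Call the $R$-vertices *high* and the others *low*. Since there are no twins, $G$ acts faithfully on each side.

The *distinguished point* of $U$ is $\infty$, and that of $V$ is $0$. By Lemma 4(a):

$(\dagger)$ *The ramification of $R$ away from its distinguished point is $D$ if $R=V$ and the pair is two-sided, and is $D-1$ otherwise.*

The analogous statement holds for $R'$. The ramification of $R$ above the critical value belonging to $\gamma$ is
$$c(\gamma)=\sum_e\Big(\frac1{\lambda(h_e)}-\frac1{\lambda(e)}\Big),$$
where $h_e$ is the high end of $e$. All terms are nonnegative.

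### Step 1. Fixed sets are very small or very large

*We have $D=o(N)$. For fixed $j$ and large $D$, each $\gamma^j$ fixes at most $80jD$ edges or moves at most $80jD$ edges.*

We use the averaging argument of [BS, CS]. Let $b(k)$ be the size of a ball of radius $k$ in the line graph of $\Gamma$. The $D$ neighbours of a high vertex have distinct neighbourhoods, so at least $\log_2D$ high vertices lie within distance two of it. Hence $N\ge b(3)\ge D\log_2D$.

Let $T$ be the smaller of the sets of fixed and moved edges, and assume $T\ne\emptyset$. Take $k$ minimal with $b(k)\ge2|T|$. By $(\ast)$, at most $8jD$ moved edges meet a fixed edge.

Let $e,e'$ be at distance at most $k$, and let $x\in G$ be uniformly random. Following a path from $e$ to $e'$ shows that
$$\Pr(xe\text{ is fixed and }xe'\text{ is moved})\le 8jDk/N.$$
The event with "fixed" and "moved" exchanged has the same probability. Averaging $e'$ over the ball about $e$ gives $|T|/2\le8jDk$.

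If $k\ge6$, the ball of radius $k-1$ contains at least $k/14$ disjoint balls of radius $3$, centred along a geodesic. Then
$$\tfrac k{14}D\log_2D<2|T|\le32jDk,$$
which fails for large $D$. So $k\le5$, and the claim follows.

### Step 2. Two cases

Call $\gamma^j$ *small* if it moves at most $80jD$ edges. It then moves $O(1)$ high vertices, so it has bounded order.

Let $\gamma_*$ be the generator at the image of the distinguished point of $R$. A power of $\gamma_*$ fixes a high vertex and has order at least $D-1$. Thus no bounded power of $\gamma_*$ is small, and $\gamma_*$ has index $N-o(N)$.

Also, $G$ is neither cyclic nor dihedral. Otherwise that power would generate a normal subgroup, and so would fix all high vertices.

The other generators have total index $N+o(N)$. A generator that is not small has index at least $N/2-o(N)$. If its square is not small either, its index is at least $2N/3-o(N)$. So one of the following holds:

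**(A)** Some generator $\gamma$ is small.

**(B)** There are exactly three generators $\gamma_*,\gamma,\gamma'$. Neither $\gamma$ nor $\gamma'$ is small, both squares are small, and $\gamma^2\ne1$.

In case (B), $\gamma$ and $\gamma'$ fix $O(1)$ high vertices and $O(D/d)$ low vertices. Indeed, by Step 1 and $(\ast)$, only $O(D)$ edges have a fixed end.

### Step 3. A small element uses almost all the ramification

*Let $\gamma$ be a generator whose least small power is $g=\gamma^j\neq1$, with $j\le2$. The set $\Sigma$ of high vertices moved by $g$ is one $\gamma$-cycle. Its length is $2$ if $j=1$, and is $3$ or $4$ if $j=2$. The edges with $\lambda(h_e)=j$ contribute at least $D-o(D)$ to $c(\gamma)$. If $d\to\infty$, then $d=D-O(1)$, and the same holds with the sides exchanged.*

**Suppose $d\to\infty$.** The element $g$ moves $O(D/d)=o(D)$ low vertices. Applying $(\ast)$ to the edges at one vertex of $\Sigma$ gives $D=O(d)$. Hence all but $O(1)$ vertices have cycle length $j$.

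A cycle of low vertices of length $\lambda\nmid j$ contributes
$$\Big(\frac\lambda j-\frac{\lambda}{\operatorname{lcm}(\lambda,j)}\Big)(d-O(1))$$
to $c(\gamma)$ through its edges with $\lambda(h_e)=j$. The first factor is $1$ for $(j,\lambda)=(1,2),(2,3),(2,4)$, and is at least $2$ otherwise. The symmetric estimate holds for $R'$.

Each side has at least one such cycle. Since $\gamma$ has bounded order, its fibre contains neither distinguished point. The claim now follows from $(\dagger)$ for $R$ and $R'$.

**Suppose $d$ is constant.** Let $\Sigma'\supseteq\Sigma$ be the bounded set of high vertices with $\lambda\ne j$. We first show that only $o(D)$ low vertices have more than $d/2$ neighbours in $\Sigma'$.

Otherwise, for some fixed $\epsilon>0$, there is a set of more than $d/2$ high vertices with at least $\epsilon D$ common neighbours. Call two high vertices *close* if they have at least $\epsilon D$ common neighbours. Each is close to at most $d/\epsilon$ others.

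On the neighbourhood of some low vertex, the closeness graph has a component of size greater than $d/2$. By edge-transitivity, it is then connected on the neighbourhood of every low vertex. So the $D$ neighbours of a given high vertex have their neighbourhoods inside one bounded set. This produces twins, a contradiction.

Put $s=|\Sigma|$. Of the $sD$ edges at $\Sigma$, discard those whose low end is fixed by $g$ or has more than $d/2$ neighbours in $\Sigma'$. By $(\ast)$ and the above, this discards $o(D)$ edges. Each remaining low end has at least as many neighbours outside $\Sigma'$ as in $\Sigma$.

So $g$ moves at least $sD-o(D)$ edges with $\lambda(h_e)=j$. Each contributes at least $1/(2j)$ to $c(\gamma)$, and $(\dagger)$ gives $s\le2j$. If $j=2$ and $s=3$, then $g$ has order $3$, so these edges have $\lambda(e)=6$ and contribute $1/3$ each. The claim follows.

### Step 4. Case (B) is impossible

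By Step 3 and $(\dagger)$, only $o(D)$ of the ramification in $(\dagger)$ is still unaccounted for. Hence $\gamma'^2=1$.

Both $\gamma$ and $\gamma'$ fix $O(1)$ low vertices. If $d\to\infty$, this follows from Step 2, since $D=O(d)$. If $d$ is constant, a fixed low vertex either meets a moved edge or has only fixed neighbours. There are $O(1)$ of the first kind by $(\ast)$, and $O(1)$ of the second kind because there are no twins.

A high vertex fixed by $\gamma$ or $\gamma'$ would therefore contribute a further $D/2-O(1)$, so there is none. On the high vertices, $\gamma'$ thus has cycle type $(2^k)$, and by parity $\gamma$ has type $(4,2^{k-2})$. Placing their critical values at $0$ and $\infty$, we get $C=C_0^2$.

If $d\to\infty$, the same argument applies to both sides. Then a square root of $F$ lies in $\mathbb C(U)\cap\mathbb C(V)$, which is absurd.

Let $d$ be constant. The sign of $C_0$ gives a $G$-invariant partition of the high vertices into two halves, each preserved by $\gamma_*$. By connectedness and transitivity, every low vertex has neighbours in both halves. Riemann–Hurwitz for $C$ shows that $\gamma_*$ has three cycles on high vertices. So one half is a $k$-cycle, and the other consists of two shorter cycles.

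Choose $h$ in a shorter cycle whose corresponding fibre of $R$ does not contain the distinguished point. Suppose an edge $e=hl$ has $\lambda(e)=\lambda(h)$. Then $\lambda(l)<k$, whereas some edge at $l$ has cycle length divisible by $k$. Thus $l$ corresponds to a critical value of $R'$.

Only $O(1)$ points lie above the critical values of $R'$. So the fibre of $R$ corresponding to $h$ has $O(1)$ simple points, and has ramification at least $D/2-O(1)$. This is a contradiction.

### Step 5. The graph in case (A)

By Step 3, $\gamma$ acts on the high vertices as a transposition $(h\,h')$.

**Suppose $d$ is constant.** Common neighbours of $h,h'$ are fixed by $\gamma$, so there are $O(1)$ of them by $(\ast)$. The other neighbours give $c(\gamma)\ge(d-1)D-O(1)$. Hence $d=2$.

The low vertices are now the edges of a simple connected graph $\Delta$ on the high vertices. The edges of $\Gamma$ are its arcs, that is, its oriented edges.

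- If $h,h'$ are adjacent in $\Delta$, they have the same closed neighbourhood. By transitivity so do any two adjacent vertices. Thus $\Delta=K_{D+1}$ and $c(\gamma)=D-1$.
- If they are not adjacent, they have the same neighbourhood and $c(\gamma)=D$. By $(\dagger)$, $R=V$ and the pair is two-sided. By the 2-transitivity in Lemma 4(b), any two vertices with a common neighbour have the same neighbourhood. Thus $\Delta=K_{D,D}$.

**Suppose $d\to\infty$.** Then $\gamma=(u\,u')(v\,v')$ on vertices. As there are no twins, $u,u'$ have $n-1$ common neighbours and $v,v'$ have $m-1$. The latter give $m-1$ finite critical values of $U$, each with a transposition as monodromy.

If the pair were two-sided, Lemma 4(b) would give $\operatorname{mult}_0U\ge n-1$, in a different fibre of $F$. Then $(m-1)+(n-2)\le n-1$, which is false.

So the pair is one-sided, and $(\dagger)$ for both sides gives $n=m$. The monodromy group of $U$ is generated by transpositions, so it is the full symmetric group. Hence any two $V$-vertices with a common neighbour have exactly $n-1$ of them.

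Since $2(n-1)>n$, having a common neighbour is a transitive relation. By connectedness it holds for all pairs of $V$-vertices. Counting paths of length two shows that each side has $n+1$ vertices. Identifying each $V$-vertex with its unique non-neighbour, we again view the edges of $\Gamma$ as the arcs of $\Delta=K_{D+1}$.

### Step 6. The functions in case (A)

Let $M$ be the number of vertices of $\Delta$. There are three possibilities.

(i) $R$ is totally ramified at its distinguished point, and $\Delta=K_{D+1}$. Then $\gamma_*$ has type $(1,D)$ on vertices.

(ii) $R=V$, the pair is two-sided, and $\Delta=K_{D+1}$. The element $\delta$ of Lemma 4(b) reverses an edge of $\Delta$, and $\delta^2$ permutes the other $D-1$ vertices cyclically. So $D$ is even and $\gamma_*$ has type $(2,D-1)$.

(iii) $\Delta=K_{D,D}$. The same element $\delta$ shows that $\gamma_*$ has type $(2,2D-2)$.

In (i) and (iii), $c(\gamma)$ exhausts $(\dagger)$. In (ii), the one remaining unit comes from the $(D-1)$-cycle of $\gamma_*$. So $R$ is unramified in all other fibres of $F$.

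For every other generator, adjacent vertices of $\Delta$ therefore have equal cycle length, so its index on vertices is at least $M/2$. These indices sum to $(2M-2)-(M-2)-1=M-1$. Hence there is exactly one other generator, and it is an $M$-cycle.

Thus $C$ has a one-point fibre and a two-point fibre with known multiplicities. Up to Möbius maps, $C$ is $C_1$, $C_2$ or $C_3^2$ respectively.

The arcs of $\Delta$ correspond to the curve $C_i(x)=C_i(x')$, $x\ne x'$, for $i=1,2$. In (iii) they correspond to $C_3(x)=-C_3(x')$, because an $M$-cycle preserves only one partition into two blocks. In each case $(x_i(\tau),x_i(1/\tau))$ parametrizes this curve, and does so birationally since $\deg x_i=D$.

So, in a suitable coordinate $\tau$ and up to Möbius maps, $R=x_i(\tau)$. The other function is $\tau+1/\tau$ if $d=2$, and is $x_1(1/\tau)$ if $d\to\infty$.

By $(\ast\ast)$, the distinguished point of $R$ is $\tau=\infty$. In (i) with $d=2$, the other distinguished point is $\tau=0$ for a two-sided pair and $\tau=\pm1$ for a one-sided pair. These give families 1 and 2. The case $d\to\infty$ gives family 3, and (ii) and (iii) give families 4 and 5. ∎

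## 5. Twin-free pairs of bounded degree

**Proposition 7.** *For fixed $(n,m)\ne(2,2)$, the degree $N$ is bounded on exotic pairs whose graph has no twins.*

We use two known theorems.

**DeVos–Mohar** [DM, main theorem]. Let $T$ be a nonempty set containing at most half the vertices of a finite connected vertex-transitive graph. Let $\partial T$ be its set of outside neighbours, and put $k=|\partial T|$. Suppose $T\cup\partial T$ is connected and the graph has diameter at least $31(k+1)^2$. Then either $|T|\le2k^3+k^2$, or the automorphism group preserves a partition into blocks of size at most $k/2$ together with an arrangement of the blocks in a cycle.

**Jordan** [DiM, §3.3]. If a primitive permutation group contains a nonidentity element moving at most $s$ points, then it contains the alternating group or has degree bounded in terms of $s$.

Suppose that $N\to\infty$ with $n,m$ fixed, and put $D=\max(n,m)$.

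### Step 1. A cyclic or dihedral quotient

*There is a $G$-invariant partition of the edges into blocks of bounded size on which $G$ induces a cyclic or dihedral group $\bar G$.*

For each generator $\gamma$ and each $j\le6$, take the smaller of the sets of edges fixed and moved by $\gamma^j$. Apply the DeVos–Mohar theorem to its components in the line graph. By $(\ast)$, their number and their boundaries are bounded. If the second alternative occurs, we are done. So assume that each such $\gamma^j$ fixes at most $s$ edges or moves at most $s$ edges, for a constant $s$.

Let $\mu(\gamma)$ be the least $j\le6$ such that $\gamma^j$ moves at most $s$ edges, or $\infty$ if there is none. The index of $\gamma$ is at least $(1-1/\min(\mu,7))N-O(1)$. Hence $\sum(1-1/\min(\mu,7))\le2$ for large $N$. Since $\frac12+\frac23+\frac67>2$, this implies
$$\sum_\gamma(1-1/\mu(\gamma))\le2. \tag{5.1}$$

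Let $M$ be the normal closure of the elements $\gamma^{\mu(\gamma)}$ with $\mu(\gamma)<\infty$. We claim that its orbits on edges are bounded.

On a nontrivial orbit, take a block system on which $M$ acts primitively. Since $M$ is generated by elements moving at most $s$ edges, the blocks have size at most $s$, and Jordan's theorem applies. Fix a prime $p>\max(D,s)$. If the number of blocks were large, $M$ would contain a nontrivial $p$-element fixing a block, and hence an edge. As $p>D$ and $\Gamma$ is connected, this element would fix every edge. This proves the claim.

Let $\bar G$ be the group induced on the $M$-orbits, so that $|\bar G|\to\infty$. By (5.1), the associated Galois cover $X$ has genus at most one. If the genus is zero, then $\bar G$ is cyclic or dihedral, as required.

Suppose the genus is one, and let $T\le\bar G$ be the group of translations. Then $\bar G/T$ is cyclic of order at most $6$, so $\bar G=\bar G_1\bar G_2T$. The group $T_0=T\cap\bar H$ has index at most $D$ in $T\cap\bar G_i$, which is normal in $\bar G_i$. So $T_0$ meets each of its at most six conjugates in a subgroup of index at most $D^2$. The intersection of these conjugates is trivial. Hence $T_0$, $\bar H$ and the $\bar G_i$ have bounded order.

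As $X/\bar H$ has genus zero, we can choose the origin so that $\bar H$ contains a map $x\mapsto\omega x$ with $\omega\ne1$. If $x\mapsto\zeta x+b$ lies in $\bar G_i$, then a commutator shows that the translation by $(\omega-1)b$ does too. Thus $b$ is torsion of bounded order. This bounds $|\bar G|$, a contradiction.

### Step 2. Layers

Now $|\bar H|\le2$, so the rotations in $\bar G_1$ and $\bar G_2$ generate a normal subgroup of bounded order. Dividing by it gives a surjection of $G$ onto a dihedral group of order $2L\to\infty$, under which $G_1,G_2$ map to distinct reflection subgroups. Its kernel $K$ contains $H$ with bounded index.

The graph $\Gamma/K$ is a cycle of length $2L$. We call the $K$-orbits of vertices and edges *layers*. We have $n=2a$ and $m=2b$, and each vertex sends half of its edges in each direction around the cycle.

Both $U$ and $V$ have a quadratic left factor. If the pair is two-sided, Lemma 4 forces $m=2$. So in all cases both functions have a totally ramified point. The rest of the argument uses only this, so we may assume $a\ge b$ and $a\ge2$.

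Above the two critical values of its quadratic left factor, $U$ has ramification $2a-1$ and at least $a$. Its ramification elsewhere is therefore at most $a-1$. For $V$ the corresponding bound is $b-1$.

Let $\gamma$ be the generator at the image of the totally ramified point of $U$. A power of $\gamma$ fixes a $U$-vertex $u$ and permutes its edges cyclically. So $\gamma$ reflects $\Gamma/K$ about the layer $L_0$ of $u$. Number the vertex layers on one side $L_1,L_2,\dots$, and let $E_i$ be the edge layer between $L_{i-1}$ and $L_i$. Put $g=\gamma^2\in K$.

Distinct $g$-fixed vertices in the layers $L_i$, $0<i<L$, lie in distinct $\gamma$-cycles. At each of them the local monodromy is $g$, which preserves the two directions. Hence:

$(\ddagger)$ *Sum the index of $g$ on the edges at a vertex over all $g$-fixed vertices in these layers. The $U$-vertices contribute at most $a-1$, and the $V$-vertices at most $b-1$.*

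### Step 3. A contradiction

The element $g$ is nontrivial on $E_1$. Its actions on $E_1,\dots,E_L$ are local monodromies, at distinct points, of the rational function corresponding to $K$. That function has bounded degree. So there is a least $j\geq1$ with $g$ trivial on $E_{j+1}$, and $j$ is bounded. Then $g$ fixes $L_j$ pointwise and moves a vertex of $L_{j-1}$.

If $L_j$ consisted of $V$-vertices, the $a$ neighbours in $L_j$ of a moved vertex would give $a\le b-1$ by $(\ddagger)$. So $L_j$ consists of $U$-vertices, and $j\ge2$. Let $\iota$ be the index of $g$ on $L_{j-1}$. Its index on $E_j$ is $b\iota$, so $b\iota\le a-1$.

As there are no twins, a power of $g$ that is trivial on $L_{j-2}$ is trivial on $L_{j-1}$. So $g$ moves $s\ge2$ vertices of $L_{j-2}$. Of their $sa$ edges to $L_{j-1}$, at most $2b\iota\le2(a-1)$ end at moved vertices, and at most $2(b-1)$ end at fixed vertices. Thus $s\le3$.

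These $s$ vertices therefore form one $g$-cycle of prime length, and all nontrivial $g$-cycles in $L_{j-1}$ have length $s$.

Let $x$ be one of these $s$ vertices. It is not adjacent to every vertex of a nontrivial cycle in $L_{j-1}$, since the vertices of that cycle would then be twins. So $x$ has at most $\iota$ moved neighbours in $L_{j-1}$. By $(\ddagger)$ it has at most $b-1$ fixed ones. Therefore
$$a\le\frac{a-1}b+b-1,$$
that is, $(a-b)(b-1)\le-1$. This contradicts $a\ge b\ge1$. ∎

Combining Lemma 4(a), Propositions 5–7 and the case $n=m=2$, we obtain:

**Proposition 8.** *Up to equivalence, all but finitely many twin-free exotic pairs are standard.*

## 6. Twins, and the proof of Theorem 2

Let $(U,V)$ be exotic, and suppose its $U$-vertices fall into twin classes of size $t\ge2$. Collapsing the classes gives an edge-transitive graph with no $U$-twins. By the Galois correspondence it is the graph of a pair $(U_1,V_1)$, where
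$$A_0\circ U=U_1\circ W,\quad V=V_1\circ W,\quad \deg A_0=\deg W=t,\quad\deg U_1=n.$$
We call the passage from $(U_1,V_1)$ to $(U,V)$ a *$U$-lift of degree $t$*. A *$V$-lift* is defined symmetrically.

The pair $(U,W)$ birationally parametrizes the whole curve $A_0(x)=U_1(y)$. Suppose $A_0(x)=U_1(y)$, with multiplicities $p$ and $q$ respectively. Then $\gcd(p,q)$ points lie over $(x,y)$, and at each of them
$$\operatorname{mult}U=q/\gcd(p,q),\qquad\operatorname{mult}W=p/\gcd(p,q). \tag{6.1}$$
In particular, $U_1$ is totally ramified at $W(\infty)$.

### One-sided pairs

Here $W$ is totally ramified at $0$. Normalize so that $W(0)=0$, $W(\infty)=\infty$, and $U_1$ is a polynomial with $U_1(0)=0$. Then $(U_1,V_1)$ is admissible.

The function $U_1$ is not a monomial, since otherwise $U^{-1}(U(0))=\{0\}$. By Lemma 4(a), $V_1$ is unramified at $\infty$. So $(U_1,V_1)$ is exotic unless $\deg V_1=1$, that is, unless $\Gamma$ is complete bipartite.

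Call $U$ *stiff* if $U-U(0)$ has at least two simple roots in $\mathbb C^*$. Define stiffness of $V$ in the same way, using $V-V(\infty)$. If $V_1$ is stiff, so is $V_1\circ W$. Indeed, two fibres of $W$ over $\mathbb C^*$ together have at least $t+1$ points, and hence at least two simple points.

**Lemma 9.** *The function $U_1$ is not stiff. Up to equivalence, one of the following holds:*

*(a) $W=z^t$ and $(U-U(0))^t=U_1(z^t)$;*

*(b) $n=2$, and the lift is the inflation $(z(z+1),S(\tau))\mapsto(z(z+1),S(\tau^t))$;*

*(c) $n\ge3$, $U$ is stiff, and either $t=2$ or $\{n,t\}=\{3,4\}$.*

*Proof.* By (6.1), $A_0$ is totally ramified over $0$. Let $p_1,\dots,p_\alpha$ be the orders of its poles, with $p_1$ at $\infty$. Let $q_1,\dots,q_\beta$ be the orders of the zeros of $U_1$, with $q_1$ at $0$. Then $\beta\ge2$ and $\gcd(p_1,n)=\gcd(q_1,t)=1$. Riemann–Hurwitz for $W$ gives
$$t-1=\sum_{j\ge2}\big(t-\gcd(t,q_j)\big)+\sum_i\big(p_i-\gcd(p_i,n)\big)+\rho, \tag{6.2}$$
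where $\rho\ge0$ comes from the other fibres. So at most one $q_j$ with $j\ge2$ equals $1$, and $U_1$ is not stiff.

If $\alpha=1$, we have (a). Otherwise the situation is symmetric in $U$ and $W$. Assume first that $t\ge n$.

Each term of the first sum in (6.2) is at least $t/2$, so $\beta=2$. Outside the fibres over $0$ and $\infty$, the function $U_1$ then has ramification $1$, and $A_0$ has ramification $\alpha-1$. Hence $\rho\ge(n-2)(\alpha-1)$, and (6.2) yields
$$n-2\ge\gcd(t,q_2)-1\ge\sum_i\big(p_i-\gcd(p_i,n)\big)+(n-2)(\alpha-1).$$
Equality holds throughout. So $(q_1,q_2)=(1,n-1)$, $n-1$ divides $t$, every $p_i$ divides $n$, and $p_1=1$.

If $n=2$, then $W$ is totally ramified at both points of $U^{-1}(U(0))$, which gives (b). If $n\ge3$, then $\alpha=2$ and $t-1$ divides $n$, so $(n,t)=(3,4)$.

By symmetry, $t<n$ forces $t=2$ or $(n,t)=(4,3)$. In all these cases every $q_j$ divides $t$, so $U-U(0)$ has only simple roots by (6.1). This gives (c) when $n\ge3$. ∎

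Suppose $\Gamma$ is complete bipartite. We may assume $n\le m=t$. Then the pair is equivalent to $(z(z+1),\tau^t)$, or it has $N=12$. By Proposition 5 the latter gives finitely many classes.

Otherwise, collapse twins repeatedly. No resulting graph is complete bipartite, since each lacks twins on one side. So $(U,V)$ arises from a twin-free exotic pair $\Pi_0$ by a chain of lifts that alternate between the two sides. We make three observations.

- A lift of type (b) can only be the first, because any function lifted later has degree at least $4$. If it has degree $t\ge3$, then $S(\tau^t)$ is stiff: the $t$-th roots of unity are simple roots of $S(\tau^t)-S(1)$. The chain then ends.
- A lift of type (c) makes its side stiff, and that side stays stiff in the next step. So it is one of the last two lifts.
- A $U$-lift of type (a) divides the multiplicities of the nonzero roots of $U_1-U_1(0)$ by $t$. It leaves the corresponding multiplicities on the other side unchanged. So the total degree of a run of lifts of type (a) is bounded in terms of the degrees at its start.

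By Proposition 5, each $\Pi_0$ therefore produces, besides its inflations, only finitely many classes.

Almost all standard $\Pi_0$ produce only inflations. By $(\ast\ast)$, both functions in family 3 are stiff for large $n$, and so is $S_n(\pm\tau)$ in family 2. A quadratic admits only lifts of type (b). If both functions are quadratic, it remains to consider a first lift with $t=2$. There
$$(\tau^2+c)^2-(1+c)^2=(\tau^2-1)(\tau^2+1+2c),$$
so, as $c\neq-1$, the new function is stiff unless $c=-1/2$.

With Proposition 8, this proves Theorem 2 for one-sided pairs.

### Two-sided pairs

We first show that every lift has $W=z^t$, after normalization.

In a $U$-lift, $\{0,\infty\}$ is a union of fibres of $W$. If it were a single fibre, it would be a fibre of $U_1\circ W=A_0\circ U$, and $U$ would be a monomial. So $W=z^t$.

In a $V$-lift, $U=U_1\circ W$ with $W$ a polynomial, and $B_0\circ V=V_1\circ W$. By (6.1), $B_0$ is totally ramified at $\infty$. So $\{0,\infty\}$ is a fibre of $V_1\circ W$, and again $W=z^t$.

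In both cases $(U_1,V_1)$ is exotic and two-sided.

We use the following consequence of [R] and [P2, Theorem 6.4]; the latter is quoted as [P1, Theorem 3.2]. Suppose $A_0\circ L=L_1(z^t)$, where $A_0$ is a polynomial of degree $t$, the functions $L,L_1$ are Laurent polynomials, and $\mathbb C(L,z^t)=\mathbb C(z)$. Then, up to affine changes of $L$ and $L_1$ and a rescaling of $z$,
$$L^t=L_1(z^t)\qquad\text{or}\qquad L=L_1=z^j+z^{-j}. \tag{6.3}$$

Call $V$ *dihedral* if it is $z^j+z^{-j}$ up to such changes. If one of $L,L_1$ is dihedral in the first alternative, then $t=2$ and both are. So along a chain of lifts, either every $V$ is dihedral or none is. Let $\Pi_0=(U_0,V_0)$ be the twin-free pair at the start of the chain.

Let $\omega(U)$ be the gcd of the multiplicities of the nonzero roots of $U-U(0)$. It is divided by $t$ in a $U$-lift and is unchanged in a $V$-lift.

**Suppose $V_0$ is not dihedral.** Let $\omega(V)$ be the largest gcd of the multiplicities in a finite fibre of $V$. The ramification of $V$ on $\mathbb C^*$ is $\deg V$. If two finite fibres had gcd greater than $1$, they would consist of double points and would contain all this ramification. Then $V$ would be an unramified covering of the orbifold $(2,2,\infty)$ by $\mathbb C^*$, and so would be dihedral. Hence at most one finite fibre has gcd greater than $1$.

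In a $V$-lift we have $V^t=V_1(z^t)$. The nonzero finite fibres of $V$ then come in groups of $t$ with equal multiplicities. So only the zero fibre can have gcd greater than $1$, and $\omega(V)\le\omega(V_1)/t$. A $U$-lift leaves $\omega(V)$ unchanged.

The product of the degrees of all lifts is therefore at most $\omega(U_0)\omega(V_0)$. By (6.3), $\Pi_0$ produces finitely many classes. In families 4 and 5 with $m$ large, both invariants equal $1$ by $(\ast\ast)$, so there are no lifts.

**Suppose $V_0$ is dihedral.** Normalize the final pair so that $V=z^j+z^{-j}$ and $U(0)=0$. Descending the chain, (6.3) and Lemma 4(a) give
$$V_0=z+1/z,\qquad U^j=U_0(z^{jk}).$$
Here $j$ and $k$ are the products of the degrees of the $U$-lifts and the $V$-lifts respectively, and $j$ divides $\omega(U_0)$.

Thus $(U,V)$ is an inflation of the exotic pair $(\hat U,z^j+z^{-j})$, where $\hat U$ is a polynomial with $\hat U^j=U_0(z^j)$. The class of $\Pi_0$ determines $U_0$ up to a scalar and $z\mapsto\pm z$, so it yields finitely many such pairs up to scaling $\hat U$. If $\Pi_0$ is in family 1, then $\omega(U_0)=1$, and $(U,V)$ is an inflation of a standard pair.

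With Proposition 8, this completes the proof of Theorem 2. ∎

*Proof of Corollary 3.* Suppose $F$ has at least four critical values. Move one of them while keeping the monodromy fixed. By Riemann's existence theorem, $U$ and $V$ deform with unchanged ramification, so the pair remains exotic. The cross-ratios of the critical values take uncountably many values. But by Theorem 2 there are only countably many classes of exotic pairs, a contradiction. ∎
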